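# Torsion and Tori in Floer–Novikov Theory by the Continuation Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y.-J. Lee multiplied the Reidemeister torsion $\tau_F$ of the Floer–Novikov complex of a symplectomorphism by a zeta function $\zeta_F$ counting perturbed pseudo-holomorphic tori, and studied the invariance of $I_F=\tau_F\zeta_F$ by bifurcation analysis. We prove invariance using continuation maps and a trace formula, gluing only along nondegenerate orbits. For monotone manifolds this gives both parts of her main theorem. The proof also isolates a degeneration missing from the original analysis, in which the period of a torus tends to zero. On a general $w^+$-monotone manifold it multiplies $I_F$ by a factor supported on spherical classes of Chern number zero. An Enriques surface shows that this factor can be nontrivial, so the Hamiltonian part of the theorem needs this correction.

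## 1 Introduction

This paper gives a short proof of the invariance of the Floer-theoretic torsion $I_F$ of [L1, L2]. The main theorem there, [L1, Theorem 2.3.3], has two parts. Part (a) asserts invariance under Hamiltonian isotopies on $w^+$-monotone manifolds. Part (b) asserts invariance under symplectic isotopies on monotone manifolds. Our results compare with it as follows.

- Part (a) is false in the stated generality (Theorem B). On every $w^+$-monotone manifold we prove it up to a factor coming from holomorphic spheres of Chern number zero. It holds exactly as stated when such spheres are absent, in particular on monotone manifolds.
- We prove part (b) when $[\omega]=\alpha c_1$ with $\alpha>0$, and more generally under condition (M) of §2.3, on which Lee's derivation also rests. If "monotone" is read as a condition on $\pi_2$ alone, (M) is not automatic, and we do not settle (b) where (M) fails.

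### 1.1 Background and Earlier Work

For a Morse 1-form on a closed manifold, the torsion of the Novikov complex times the zeta function of the flow is a topological invariant [HL]. Hutchings [Hu] proved this by following both factors through the bifurcations of a generic family.

Lee carried that method over to Floer theory. It requires polynomial decay estimates, a Fredholm theory and gluing theorems at degenerate orbits. It also requires transversality for multiply covered tori in families, and nonlocal perturbations on cyclic covers of the loop space. We know of no other proof that treats $\zeta_F$. None of these tools is used below.

Our argument combines several existing ideas.

- Closed orbits of finite-dimensional flows were counted by one-parameter traces by Geoghegan and Nicas [GN]. Pajitnov [Pa] and Schütz [Sü] related them to the torsion of a chain equivalence. Formula (1) below is a Floer-theoretic analogue of these results.
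- Burghelea and Haller [BH] considered the torsion of Floer continuation maps. In settings with a single-valued action, Abouzaid and Kragh [AK] and Pöder Balkeståhl [Po] showed that it is trivial by cutting a homotopy into small steps. Section 5 adapts their method, with the energy estimate of Lê and Ono [LO] to let the flux vary.
- It is well known that counts of tori give supertraces [Sw, PSS], and that differentiating in a Novikov variable amounts to inserting a divisor (see e.g. [Se]).

### 1.2 Continuation in Place of Bifurcation

**1.2.1 The trace formula.** Let $\Phi:C\to C'$ and $\Psi:C'\to C$ be continuation maps, with homotopies $K,K'$ from their composites to the identity. Let $v$ be the torsion of $\Phi$, write $\eta=\log\zeta$, and let a dot denote differentiation in a Novikov variable. Apart from constant terms and the spherical correction, we show that

$$\dot\eta'-\dot\eta\;=\;\operatorname{str}(K\dot\partial)+\operatorname{str}(\Psi\dot\Phi)-\operatorname{str}(K'\dot\partial')\;=\;-\dot v/v. \tag{1}$$

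The second equality is linear algebra. The first comes from counting tori with one marked point over a loop of Floer data. Such tori are not divided by translation, so the data may depend on the domain and multiple covers cause no difficulty. Formula (1) determines $v$ up to its leading term, which is trivial for a small step.

**1.2.2 A finite-dimensional check.** On the circle, a flow with two zeros has $\partial=1-g$ and $\eta=0$. A flow without zeros has $C'=0$ and $\eta'=\sum g^k/k$. Here $K=\partial^{-1}$, and with the derivation $g\,d/dg$ all three expressions in (1) equal $g/(1-g)$.

**1.2.3 Outline.** Section 2 states the results, and Section 3 lists the standard analysis we use. Section 4 reduces invariance to two propositions, proved in Sections 5 and 6. Section 7 contains the counterexample.

### 1.3 Notation and Conventions

- $(M,\omega)$ is closed and connected, of dimension $2n$. Compatibility of $J$ means that $\omega(\cdot,J\cdot)$ is a metric. The convention of [L1] is obtained by changing the sign of $\omega$.
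- A *sphere* is a nonconstant holomorphic sphere. A *$c$-sphere* is one of Chern number $c$.
- Complexes are $\mathbb Z/2$-graded, and $\operatorname{str}$ is the even trace minus the odd trace.
- The coefficient of a class $A$ in a series $\ell$ is $\ell_A$.

## 2 Statements of Main Results

### 2.1 The Floer-Theoretic Setting

**2.1.1 Basic objects.** Let $f$ be a symplectomorphism, $T_f\to S^1$ its mapping torus, and $\mathcal C$ the component of a section $\gamma_0$ in the space of sections. Let $\mathfrak H$ be the image of $\pi_1(\mathcal C)\to H_2(T_f;\mathbb Z)$. Let $\psi:\mathfrak H\to\mathbb Z$ be twice the first Chern class of the vertical tangent bundle, and put $G=\ker\psi$. Intersection with a fibre defines $e:\mathfrak H\to H_1(M;\mathbb Z)$. The classes in $\ker e$ come from $H_2(M)$.

A *pair* $\mathbf a=(J,X)$ consists of a fibrewise compatible almost complex structure and a fibrewise symplectic vector field on $T_f$. Its action 1-form is
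$$\mathcal Y_X(\gamma)\xi=\int_0^1\omega(\partial_t\gamma-X,\xi)\,dt .$$
The zeros of $\mathcal Y_X$ in $\mathcal C$ are called *orbits*. The flow lines solve
$$\partial_su+J(\partial_tu-X)=0. \tag{2}$$
We write $\mathcal E(u)=\iint|\partial_su|^2$ for the energy and $D_u$ for the linearization.

A *trajectory* is a finite-energy solution with $s\in\mathbb R$. A *torus* of period $T$ is a solution with $s\in\mathbb R/T\mathbb Z$. A torus of class $A$ has index $\psi(A)$ and energy
$$N_X(A)=\omega(A)+\langle\operatorname{flux}X,e(A)\rangle,\qquad \operatorname{flux}X=\int_0^1[\iota_{X_t}\omega]\,dt. \tag{3}$$
A *bubbled* solution has at least one tree of spheres attached, and its class includes theirs.

**2.1.2 Regularity.** Call $J$ *regular* if the moduli spaces of simple spheres for the family $J_t$ are cut out transversely. A pair is *Floer-regular* if it satisfies (R1) and (R2) below, and *regular* if it also satisfies (R3).

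- **(R1)** $J$ is regular. The orbits are nondegenerate and miss the spheres of Chern number at most 1.
- **(R2)** Trajectories of index at most 2 are regular and miss the 0-spheres.
- **(R3)** Nonconstant tori with class in $G$ are regular, with $T$ as a parameter. Up to translation there are finitely many below any energy. No bubbled torus has class in $G$.

The regular pairs constructed in [L1, §3] have these properties. The last clause of (R3) holds for them because they have no tori of negative index, and their tori of index 0 miss the 0-spheres. When there are no 0-spheres, every pair meeting Lee's definition is regular in our sense.

**2.1.3 Signs.** On tori, $\det D_u$ carries the complex orientation. On cylinders we use a coherent orientation [FH]. As in [L2, §7.2], an operator of index 0 from an orbit to itself is oriented by deforming it to the translation-invariant one.

A moduli space with parameters is oriented by $\det(\text{parameters})\otimes\det D_u$. This gives isolated solutions a sign $\epsilon$. A trajectory of index 1, or a torus of index 0, has $\epsilon=+1$ when $\partial_su$ is positively oriented. The parity $|x|$ of an orbit is the mod 2 spectral flow from its Hessian $L_x$ to an invertible complex-linear operator. In finite dimensions these rules give the fixed point index of a closed orbit and the parity of the Morse index.

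### 2.2 The Definition of $I_F$

For a homomorphism $N:G\to\mathbb R$, let $\Lambda_N$ be the ring of series $\sum c_gg$, $c_g\in\mathbb Q$, having finitely many terms with $N(g)$ below any bound. Let $\Lambda_N^+$ consist of the series supported in $\{N>0\}$.

Characters of the torsion subgroup of $G$ split $\Lambda_N$ into finitely many integral domains. Its total ring of fractions $Q(\Lambda_N)$ is therefore a finite product of fields. The inclusion of the group ring induces $i_N:Q(\mathbb Z[G])\to Q(\Lambda_N)$, which is a field extension on each factor.

The torsion of an acyclic based complex $(C,d)$ over a field is
$$\tau=\det(d+\kappa:C_{\rm ev}\to C_{\rm odd}),\qquad\text{where }\kappa\text{ is odd},\quad d\kappa+\kappa d=1,\quad\kappa^2=0 .$$
Such a $\kappa$ amounts to a graded complement of $\ker d$. Any two are conjugate by a unipotent chain automorphism, so $\tau$ is well defined. For a complex that is not acyclic, set $\tau=0$. Over $\Lambda_N$, torsion is taken in each field factor.

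If $\psi\ne0$, fix a splitting $\mathfrak H=G\oplus\mathbb ZA_0$. Write $z$ for $A_0$ in multiplicative notation. If $\psi=0$, omit $A_0$ and $z$ throughout.

Let $\mathbf a$ be Floer-regular, and choose a path from $\gamma_0$ to each orbit. A cylinder $u$ from $x$ to $y$ then has a class $[u]\in\mathfrak H$. The Floer complex is free on the orbits, with
$$\partial x=\sum\epsilon(w)[w]\,y,$$
summed over trajectories $w$ of index 1 modulo translation. Setting $z=1$ gives a complex over $\Lambda_{N_X}$. Its torsion $\tau_F(\mathbf a)$ is defined modulo $\pm G$.

For regular $\mathbf a$, put
$$\eta(\mathbf a)=\sum_u\frac{\epsilon(u)}{m(u)}[u],\qquad I_F(\mathbf a)=\tau_F(\mathbf a)\exp\eta(\mathbf a)\in Q(\Lambda_{N_X})/\pm G .$$
The sum runs over nonconstant tori of all periods with class in $G$, modulo translation, and $m(u)$ is the order of the stabilizer.

### 2.3 The Main Results

$M$ is *$w^+$-monotone* if $\omega(B)>0$ for every spherical class $B$ with $0<c_1(B)\le n-2$. We also use the condition

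**(M)** $\quad\omega$ vanishes on $G\cap\ker e$.

Both hold, for all $f$ and $\gamma_0$, if $[\omega]=\alpha c_1$ in $H^2(M;\mathbb R)$ with $\alpha>0$.

**Theorem A.** *Let $M$ be $w^+$-monotone.*

*(a) Let $\mathbf a=(J,X)$ and $\mathbf a'=(J',X')$ be regular, with $X'-X$ Hamiltonian. Then $I_F(\mathbf a')=\exp(\ell)\,I_F(\mathbf a)$, where $\ell\in\Lambda^+_{N_X}$ is supported on spherical classes of Chern number zero. In particular,*
$$I_F(\mathbf a')=I_F(\mathbf a)$$
*if $\omega$ vanishes on those classes, for example if $\omega=\alpha c_1$ on $\pi_2(M)$.*

*(b) If (M) holds, there is $I_F(M)\in Q(\mathbb Z[G])/\pm G$ such that $I_F(J,X)=i_{N_X}I_F(M)$ for every regular pair.*

**Theorem B.** *There is an Enriques surface $(M,\omega)$ with the following property. Take $f=\mathrm{id}$, and let $\mathcal C$ consist of the noncontractible loops. There are nonempty open sets $\mathcal U,\mathcal U'$ of pairs with Hamiltonian $X$ such that $I_F(\mathbf a)\ne I_F(\mathbf a')$ for all regular $\mathbf a\in\mathcal U$, $\mathbf a'\in\mathcal U'$.*

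Every symplectic four-manifold is $w^+$-monotone, and regular pairs are dense by [L1, §3]. So the factor $\exp\ell$ cannot be dropped. This density statement is not used in proving either theorem.

*Remark.* The proof of [L1, Theorem 4.1.3] obtains (M) from monotonicity on $\pi_2$ by identifying $\ker e$ with the spherical classes. That is valid if $\pi_1(M)$ is abelian, and in the setting of [L1, Corollary 2.3.4]. It fails on the Kodaira–Thurston manifold, which is aspherical and contains a symplectic torus with $c_1=0$, one of whose circles is null-homologous. Taking the other circle as $\gamma_0$ violates (M).

## 3 Floer Theory with Domain-Dependent Data

### 3.1 Standard Results

A *datum* is a smooth family $s\mapsto(J^s,X^s)$ of pairs, to be inserted in (2). Either $s\in\mathbb R/T\mathbb Z$, or $s\in\mathbb R$ and the datum equals Floer-regular pairs near $\pm\infty$. We use the following facts, which underlie the construction of Floer homology and its products.

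**(S1) Transversality** [MS, HS, FHS]. For a generic $k$-parameter family of almost complex structures, the simple $c$-spheres modulo reparametrization form a manifold of dimension $2n+2c-6+k$. If $J$ is regular, Floer-regular pairs are dense among the Hamiltonian perturbations of $(J,X)$. A generic $s$-dependent perturbation of a family of data makes its moduli spaces regular, and makes their evaluation maps transverse to any given countable collection of smooth maps.

**(S2) Compactness** [HS, Sa]. Suppose a sequence of data converges, or breaks along necks of diverging length on which it equals fixed Floer-regular pairs. Then solutions of bounded energy subconverge to a chain or cycle of solutions and trajectories, possibly with spheres attached. The class is preserved. The index is the sum of the indices of the pieces plus twice the Chern numbers of the spheres.

**(S3) Gluing** [Sa, Sw, PSS, FH]. Consider a chain or cycle without spheres that is regular and isolated, once parameters and incidence conditions are included. For all large neck lengths there is exactly one solution near it, and that solution is regular. Orientations correspond under the associative linear gluing isomorphism $\det D_{u_2}\otimes\det D_{u_1}\cong\det D_{u_1\#u_2}$, where $u_1$ precedes $u_2$.

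**3.1.1 Lemma.** *Let $u_1$ run from $x$ to $y$ and $u_2$ from $y$ to $x$, with total index 0. On the glued torus, the product of their coherent orientations is $(-1)^{|x|}$ times the complex orientation.*

*Proof.* Glue at $y$ first and deform the result to $\partial_s+L_x$, which is invertible and positively oriented. Closing up gives the same operator on the torus. Deform $L_x$ through self-adjoint operators $L$ to an invertible complex-linear one. On the torus $\ker(\partial_s+L)=\ker L$, so the sign changes once at each simple crossing. ∎

### 3.2 Choosing a Path

Let $M$ be $w^+$-monotone, and let $(J,X)$, $(J',X')$ be Floer-regular. Join $J$ to $J'$ by a generic path $J_\lambda$, $\lambda\in[0,1]$, and extend it slightly beyond its endpoints. By Sard's theorem, almost every $J_\lambda$ is regular.

A sphere of negative Chern number has $c\le1-n$ by $w^+$-monotonicity. In the two-parameter family $J_{\lambda,t}$, simple spheres of this kind have negative expected dimension. Hence *every sphere has $c\ge0$*.

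Until Section 7, all data have the form $(J_{\lambda(s)},X^s)$. We perturb them by changing the function $\lambda(s)$ and adding Hamiltonian vector fields to $X^s$. No new spheres arise in this way. By (S1), meeting a simple $c$-sphere at a given point of the domain is a condition of codimension $4-2c$.

**3.2.1 Lemma.** *There is a path $X_\lambda$ from $X$ to $X'$, differing from the linear path by Hamiltonian fields, such that every $X_\lambda$ has finitely many orbits.*

*Proof.* Orbits correspond to fixed points of the return map. Near a fixed point, choose Darboux coordinates on $M\times M$ in which the diagonal is the zero section of $T^*\mathbb R^{2n}$ and the graph of the return map is the graph of $d\Sigma_\lambda$. Fixed points become critical points of $\Sigma_\lambda$.

Choose a finite-dimensional space of Hamiltonians $H$ spanning the 3-jets at every point. Compose the return map of the linear path with the time-one flow of $\lambda(1-\lambda)H$. This is a Hamiltonian change of the path. For small $H$ and $0<\lambda<1$ it varies the 3-jet of $\Sigma_\lambda$, modulo constants, submersively.

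A critical point is isolated unless its Hessian has corank at least 2, or has corank 1 and the cubic term vanishes on the kernel. These jets have codimension at least $2n+2$, while $[0,1]\times M$ has dimension $2n+1$. A generic $H$ avoids them. The set of orbits is then compact and discrete. ∎

## 4 The Main Theorem from a General Comparison

Let $S\subset G$ be the set of nonempty finite sums of classes of 0-spheres for the structures $J_{\lambda,t}$, $\lambda\in[0,1]$. The next statement replaces [L1, Theorem 4.1.1].

**4.1 Theorem.** *Let $M$ be $w^+$-monotone and let $\mathbf a,\mathbf a'$ be regular. Suppose that $N_X|_G$ and $N_{X'}|_G$ are nonnegative multiples of one homomorphism $N$, and put $\Lambda=\Lambda_N$. Then in $Q(\Lambda)/\pm G$,*
$$I_F(\mathbf a')=\exp(\ell)\,I_F(\mathbf a)\quad\text{for some }\ell\in\Lambda^+\text{ supported on }S .$$

*Proof of Theorem A.* For (a), take $N=N_X=N_{X'}$. Elements of $S$ are spherical, with Chern number zero and positive area.

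For (b), condition (M) says that $\omega|_G$ factors through $e(G)$. It is therefore induced by a class in $H^1(M;\mathbb R)$. By (3) there is a Floer-regular pair $\mathbf a_\circ$ with $N_{X_\circ}|_G=0$. This pair is regular, because a nonconstant or bubbled torus has positive energy and so cannot have class in $G$. Put $I_F(M)=\tau_F(\mathbf a_\circ)$. Condition (M) also forces $S=\emptyset$. Apply Theorem 4.1 to $\mathbf a_\circ$ and $(J,X)$, with $N=N_X$. ∎

Theorem 4.1 is immediate from the following two propositions.

**4.2 Proposition.** *There are Floer-regular pairs $\mathbf a=\mathbf a_0,\dots,\mathbf a_m=\mathbf a'$ and units $v_i\in1+\Lambda^+$ such that $\tau_F(\mathbf a_i)=v_i\,\tau_F(\mathbf a_{i-1})$ in $Q(\Lambda)/\pm G$.*

**4.3 Proposition.** *For the $v_i$ constructed in Section 5, the series*
$$\ell=\eta(\mathbf a')-\eta(\mathbf a)+\sum_i\log v_i$$
*is supported on $S$.*

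The intermediate pairs need not satisfy (R3), since their zeta functions never appear.

## 5 The Torsion of a Small Step

Fix the path of §3.2 and a value $\lambda_*\in[0,1]$. Write $J_*,X_*,\mathcal Y_*,N_*$ for the corresponding objects, and put $\Lambda_*=\Lambda_{N_*}$. Since $N_*|_G$ is a nonnegative multiple of $N$, we have $\Lambda_*\subset\Lambda$ and $\Lambda_*^+\subset\Lambda^+$.

### 5.1 Energy Estimates

Let $W\subset T_f$ be a union of small disjoint open tubes around the orbits of $X_*$, each meeting the fibres in balls. Call a datum *$\delta$-close* if:

- $\lambda(\cdot)-\lambda_*$ and $X^{\cdot}-X_*$ have $C^2$-norm at most $\delta$; and
- it is locally constant in $s$ outside a set of length at most 6.

For a solution $u$, put $\mathcal E_*(u)=-\int\mathcal Y_*(\partial_su)\,ds$. This depends only on the class and the ends of $u$.

**5.1.1 Lemma.** *There are $C,\hbar>0$ such that, for small $\delta$ and all $\delta$-close data:*

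*(i) every finite-energy solution on a cylinder or torus satisfies $|\mathcal E(u)-\mathcal E_*(u)|\le C\delta(\mathcal E(u)+1)$;*

*(ii) every solution on a cylinder with $\mathcal E(u)<\hbar$ lies in $W$.*

*Proof.* (i) By Arzelà–Ascoli there is $c_0>0$ such that $\|\partial_t\gamma-X_*\|_{L^2}\ge2c_0$ for every $\gamma\in\mathcal C$ not contained in $W$. For small $\delta$, it follows that $\|\partial_su(s,\cdot)\|_{L^2}\ge c_0$ whenever $u(s,\cdot)$ is not contained in $W$.

The fibrewise closed form $\xi^s=\iota_{X^s-X_*}\omega$ is fibrewise exact on slightly larger tubes. Cutting off a primitive gives $\xi^s=dH^s+\beta^s$, where $\beta^s$ vanishes on $W$ and $H,\partial_sH,\beta$ are $O(\delta)$. Now
$$\mathcal E-\mathcal E_*=\iint dH^s(\partial_su)+\iint\beta^s(\partial_su).$$
The first term is $O(\delta)$, by integration by parts in $s$. In the second, the integral over $t$ vanishes if $u(s,\cdot)\subset W$. Otherwise it is bounded by
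$$O(\delta)\|\partial_su(s,\cdot)\|_{L^2}\le O(\delta)\,c_0^{-1}\|\partial_su(s,\cdot)\|^2_{L^2}.$$
Integrating over $s$ proves (i).

(ii) Otherwise there are solutions with $\delta_k\to0$ and $\mathcal E(u_k)\to0$ which, after translation, leave $W$ at $s=0$. There is too little energy for bubbling. A subsequence converges locally uniformly to a zero-energy solution for $(J_*,X_*)$. That solution is an orbit and lies in $W$, a contradiction. ∎

### 5.2 The Continuation Operators

Let $\mathbf b,\mathbf b'$ be Floer-regular pairs near $(J_*,X_*)$, with complexes $(C,\partial)$ and $(C',\partial')$. Choose the following data.

- A datum $\mathbf d_\Phi$ from $\mathbf b$ to $\mathbf b'$ and a datum $\mathbf d_\Psi$ back, each depending on $s$ only in $[-1,1]$.
- Data $\mathbf d_r$, $r\ge0$, from $\mathbf b$ to itself, with $\mathbf d_0$ constant. For $r\le3$ they depend on $s$ only in $[-3,3]$. For $r\ge3$, $\mathbf d_r$ is $\mathbf d_\Phi$ centred at $-r/2$ followed by $\mathbf d_\Psi$ centred at $r/2$.
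- Data $\mathbf d'_r$ from $\mathbf b'$ to itself, defined likewise with $\Phi$ and $\Psi$ exchanged.

If $\mathbf b,\mathbf b'$ are near enough, all of these can be taken $\delta$-close. Choose them generically. Their moduli spaces are then regular, and those of dimension at most 1 miss the 0-spheres.

Counting isolated solutions $u$ with weight $\epsilon(u)[u]$ defines operators $\Phi,\Psi,K,K'$. For $K$ and $K'$, the number $r$ is a parameter and $u$ has index $-1$. By Lemma 5.1.1(i) and (S2), these operators and $\partial,\partial'$ have entries in $\Lambda_*[z^{\pm1}]$. The usual count of ends of one-dimensional moduli spaces shows that $\Phi,\Psi$ are chain maps and that
$$1-\Psi\Phi=\partial K+K\partial,\qquad1-\Phi\Psi=\partial'K'+K'\partial'. \tag{4}$$

To check the signs, note that the ends $r=0$ and $r=\infty$ contribute $-1$ and $\Psi\Phi$. Near a broken pair $(w,(r,u))$ the moduli space is oriented by $\epsilon(w)\epsilon(u)\partial_sw$, and $\partial_sw$ points outward. For the opposite order $\partial_sw$ points inward, but moving it past $\partial_r$ gives a second minus sign.

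### 5.3 The Mapping Cone

On $C[1]\oplus C'$ put
$$d=\begin{pmatrix}-\partial&0\\ \Phi&\partial'\end{pmatrix},\qquad h=\begin{pmatrix}-K&\Psi\\0&K'\end{pmatrix},\qquad \nu=\begin{pmatrix}0&0\\ \nu_0&0\end{pmatrix},\quad\nu_0=K'\Phi-\Phi K .$$
By (4), $dh+hd=1+\nu$. So $\nu$ commutes with $d$, and $\nu^2=0$. Hence $\kappa_1=h(1-\nu)$ is a contraction. Then $\kappa=\kappa_1d\kappa_1$ is also a contraction, and $\kappa^2=0$ because $\kappa_1^2$ commutes with $d$.

Put $B=d+\kappa$, so that $B^2=1$. Let $v$ be the determinant of $B$ from the even part to the odd part. It is a unit of $\Lambda_*[z^{\pm1}]$.

Choose a path from $\gamma_0$ to each orbit of $X_*$. For an orbit $x$ of $\mathbf b$ or $\mathbf b'$, use the path to the core of its tube, followed by a path inside the tube.

**5.3.1 Lemma.** *With these paths, and for small $\delta$, we have $v\in\pm(1+\Lambda_*^+)$.*

*Proof.* Let $a(x)$ be the integral of $\mathcal Y_*$ along the path to the core of the tube containing $x$. Give a term of class $A$, in a matrix entry from $x$ to $y$, the *weight* $N_*(A)+a(x)-a(y)$. Weights add under composition.

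Call a matrix *controlled* if it is a sum of terms of positive weight and an integer matrix, its *local part*, which joins only generators in the same tube. Controlled matrices form a ring, and taking the local part is a ring homomorphism.

A solution contained in $W$ has class 0 and contributes to the local part. A solution leaving $W$ has $\mathcal E_*\ge\hbar/2$ by Lemma 5.1.1. Its weight differs from $\mathcal E_*$ by $o(1)$ as $\delta\to0$, since its ends converge to orbits of $X_*$. So $\partial,\partial',\Phi,\Psi,K,K'$ are controlled, and hence so is $B$.

The local part $B_0$ is an odd integer matrix with $B_0^2=1$. Its two blocks therefore have determinant $\pm1$. The matrix $B_0B$ is the identity plus terms of positive weight. The numbers $a(x)$ cancel in each monomial of the determinant of its even block. Thus $\pm v$ equals 1 plus terms with $N_*>0$.

In particular, the coefficient of $z^0$ in $v$ is nonzero in every factor of $\Lambda_*$. A unit in a Laurent polynomial ring over a domain is a monomial, so $v$ does not involve $z$. ∎

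Now set $z=1$ and work over $\Lambda$. A dot denotes a derivation of $\Lambda$, applied to matrices entrywise.

**5.3.2 Lemma.** *(i) $\tau(C')=\pm v\,\tau(C)$, with the same sign in all field factors.*

*(ii) $-\dot v/v=\Theta$, where $\Theta=\operatorname{str}(K\dot\partial)+\operatorname{str}(\Psi\dot\Phi)-\operatorname{str}(K'\dot\partial')$.*

*Proof.* Work in one field factor. The derivation extends to it, since derivations kill idempotents.

(i) If $C$ is not acyclic, neither is $C'$, and both sides vanish. Otherwise a unipotent change of basis splits the cone as the direct sum of the complexes $C[1]$ and $C'$. So $v=\pm\tau(C')/\tau(C)$, with a sign depending only on the ranks.

(ii) The differential of any finite-dimensional complex over a field can be written $d=Pd_0P^{-1}$, with $P$ even and all entries of $d_0$ equal to 0 or 1. Then $\dot d=\Gamma d-d\Gamma$ with $\Gamma=\dot PP^{-1}$. For every odd endomorphism $U$ this gives
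$$\operatorname{str}(U\dot d)=-\operatorname{str}\big((dU+Ud)\Gamma\big). \tag{5}$$

For the cone, $v=\pm\det P_{\rm odd}/\det P_{\rm ev}$. Taking $U=\kappa_1$ in (5) and multiplying out the blocks, we obtain
$$\dot v/v=-\operatorname{str}\Gamma=\operatorname{str}(h\dot d)-\operatorname{str}(h\nu\dot d)=-\Theta\pm\operatorname{str}(\Psi\nu_0\dot\partial).$$
By (4), the odd map $\Psi\nu_0$ anticommutes with $\partial$. The last term therefore vanishes, by (5) applied to $C$. ∎

### 5.4 Proof of Proposition 4.2

Every $\lambda_*$ has a neighbourhood in which the construction above applies. Choose $0=\lambda_0<\dots<\lambda_m=1$ so that each $J_{\lambda_i}$ is regular and consecutive values lie in one such neighbourhood. For $0<i<m$, let $\mathbf a_i$ be a small Floer-regular Hamiltonian perturbation of $(J_{\lambda_i},X_{\lambda_i})$.

Let $v_i\in1+\Lambda^+$ be the unit $\pm v$ of the step from $\mathbf a_{i-1}$ to $\mathbf a_i$. Changing the reference paths between steps multiplies torsions by elements of $G$. The proposition follows from Lemmas 5.3.1 and 5.3.2(i). ∎

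## 6 Counting Marked Tori

Fix $A\in G$ with $N(A)>0$. The classes $A$ and $A_0$ are rationally independent, so there is $\theta\in H^2(T_f;\mathbb Z)$ with $\theta(A)\ne0$ and $\theta(A_0)=0$. We use the derivation $\dot g=\theta(g)g$.

Let $\Delta\subset T_f$ be the zero set of a generic section of a complex line bundle with Chern class $\theta$. It is cooriented and has codimension 2. It misses $\gamma_0$ and the orbits of all the $\mathbf a_i$. It is transverse to the countably many cylinders counted in Section 5, and to the tori of class $A$ for $\mathbf a$ and $\mathbf a'$.

### 6.1 The Count over a Loop

Consider a family of data on tori, with parameter $p$. The period may depend on $p$. A *marked torus* is a triple $(p,u,t_0)$, where $u$ is a solution of class $A$ and $u(0,t_0)\in\Delta$. We do not divide by translation. A *marked bubbled torus* is a bubbled solution of class $A$, together with $t_0$, such that either $u(0,t_0)\in\Delta$ or a sphere tree is attached at $(0,t_0)$.

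Over an oriented path of data, a regular marked torus has a sign. It is the intersection sign of the map $(p,u,t_0)\mapsto u(0,t_0)$ with $\Delta$.

**6.1.1 Lemma.** *Suppose that over a loop of data all marked tori are regular and there are no marked bubbled tori. Then the signed number of marked tori is zero.*

*Proof.* After rescaling $s$ by the period, the triples $(T,\lambda(\cdot),X^\cdot)$ form a convex set. So the loop bounds a disc of data, on which $T$ is bounded above and away from zero. For a fixed reference field $X$, the Cauchy–Schwarz inequality gives $\mathcal E\le N_X(A)+C'\sqrt{T\mathcal E}$ on this disc. The energy is therefore bounded.

Perturb the whole family slightly and generically. By the hypotheses and (S2), the boundary count does not change. The marked tori now form an oriented 1-manifold whose boundary lies over the loop. It remains to exclude marked bubbled tori.

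Suppose one has spheres of total Chern number $c$. Then its torus $u$ meets a simple $c'$-sphere, with $0\le c'\le c$, at some point $(s_1,t_1)$. The configurations $(p,u,t_0,s_1,t_1,\text{sphere})$ have dimension
$$(2-2c)+1+2-(4-2c')\le1 .$$
In addition, either $u(0,t_0)\in\Delta$ or we may take $(s_1,t_1)=(0,t_0)$. Each condition has codimension 2, so no such configuration exists. The 1-manifold is compact, and its signed boundary count is zero. ∎

### 6.2 Tori of Large Period

Consider one step, from $\mathbf b=\mathbf a_{i-1}$ to $\mathbf b'=\mathbf a_i$. On the circle $\mathbb R/3R\mathbb Z$, join the constant datum $\mathbf b$ to the constant datum $\mathbf b'$ by a path with three legs.

1. Insert $\mathbf d_r$, centred at $s=3R/2$, and let $r$ increase from 0 to $R$.
2. Centre $\mathbf d_\Phi$ at $-\sigma$ and $\mathbf d_\Psi$ at $(3R-\sigma)/2$, and let $\sigma$ increase from $-R$ to $R$.
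3. Use $\mathbf d'_r$, centred at $3R/2$, and let $r$ decrease from $R$ to 0.

Thus the two continuation regions are created opposite the marked circle $s=0$. One of them crosses that circle, and then they cancel.

**6.2.1 Lemma.** *For large $R$ there are no bubbled tori of class $A$ over this path. The marked tori are regular, and their signed number is $-(\dot v_i/v_i)_A$.*

*Proof.* *Limits.* All the data are $\delta$-close, so Lemma 5.1.1 bounds the energy independently of $R$. As $R\to\infty$, solutions of class $A$, bubbled or not, subconverge to a cycle. Besides trajectories and spheres, the cycle contains either

- (α) one solution for some $\mathbf d_r$ or $\mathbf d'_r$, of index at least $-1$; or
- (β) one solution for $\mathbf d_\Phi$ and one for $\mathbf d_\Psi$, each of index at least 0.

Nonconstant trajectories have index at least 1, spheres contribute $2c\ge0$, and the total is 0. So any sphere is a 0-sphere, and every cylinder lies in a moduli space of dimension at most 1. Such cylinders miss the 0-spheres. Hence no spheres occur, which proves the first assertion.

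Now suppose the solutions are marked. If the distance from $s=0$ to the $s$-dependent regions diverges, the limit contains a trajectory meeting $\Delta$. This trajectory is nonconstant, because $\Delta$ misses the orbits.

In case (α) the distance does diverge. The limit therefore consists of one marked trajectory $w$ of index 1 and one solution $(r,u)$ of index $-1$, with $r>0$.

In case (β) the index leaves no room for a nonconstant trajectory. So we are on the second leg, with $\sigma$ bounded. The limit is a pair $(u_1,u_2)$ of index 0 solutions for $\mathbf d_\Phi$ and $\mathbf d_\Psi$, with $u_1(\sigma,t_0)\in\Delta$.

There are finitely many such marked cycles of class $A$. They are regular, by the choice of $\Delta$. By (S3), for large $R$ they correspond bijectively to the marked tori, which are regular too.

*Signs.* Let $x$ be the initial orbit of $w$ or of $u_1$. By Lemma 3.1.1, the one-dimensional space of unmarked tori is oriented by
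$$(-1)^{|x|}\epsilon(w)\epsilon(u)\,\partial_sw\ \text{ on leg 1},\qquad(-1)^{|x|}\epsilon(u_1)\epsilon(u_2)\,\partial_\sigma\ \text{ on leg 2}.$$
Leg 3 is leg 1 for $\mathbf b'$, reversed. Summing over the marked points of $w$ or $u_1$ gives its intersection number with $\Delta$.

For an operator $F$, let $\hat F$ be the same count with each cylinder $u$ weighted in addition by $u\cdot\Delta$. The signed number of marked tori is then the coefficient of $A$ in
$$\hat\Theta=\operatorname{str}(K\hat\partial)+\operatorname{str}(\Psi\hat\Phi)-\operatorname{str}(K'\hat\partial').$$

*Comparison with $\Theta$.* Let $b$ be the diagonal matrix of intersection numbers of the reference paths with $\Delta$. For $u$ from $x$ to $y$ we have $u\cdot\Delta=\theta([u])+b(y)-b(x)$. Since $\theta(A_0)=0$, this says $\hat F=\dot F+bF-Fb$. By (4),
$$\hat\Theta-\Theta=\operatorname{str}_{C'}b-\operatorname{str}_Cb\in\mathbb Z .$$
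As $A\ne0$, Lemma 5.3.2(ii) finishes the proof. ∎

### 6.3 Tori of Small Period

The next degeneration is absent from the list in the proof of [L1, Lemma 3.3.3].

**6.3.1 Lemma.** *Let the pairs $(J_k,X_k)$ converge to $(J,X)$. Suppose they have tori $u_k$, bubbled or not, of class $A\neq 0$ and periods $T_k\to0$. Then $A$ is a sum of classes of spheres, each holomorphic for some $J_t$.*

*Proof.* The energies $N_{X_k}(A)$ are bounded. The rescaled maps $\tilde u_k(s,t)=u_k(T_ks,T_kt)$ are defined on tori of circumference 1 and length $1/T_k$. They satisfy
$$\partial_s\tilde u_k+J_{k,T_kt}(\partial_t\tilde u_k-T_kX_k)=0 .$$

Suppose $|\partial_s\tilde u_k|$ stays away from zero at a sequence of points, and recentre there. The equation converges to the $J_t$-holomorphic equation on an infinite cylinder, for a single value of $t$. By Gromov compactness and removal of singularities [MS, Chapter 4], the limit is a tree containing at least one sphere. Treat any sphere trees already attached to $u_k$ in the same way.

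Repeat at points whose distance from the previous centres diverges. Spheres have area bounded below, so the process stops. What remains is a union of *necks*, on which $|\partial_s\tilde u_k|$ is as small as we wish.

The $s$-circles of a neck bound small discs, varying continuously with $t$. A neck capped off at its ends is therefore null-homologous. If there are no centres, the same is true of the whole torus. So $A$ is the sum of the classes of the spheres. ∎

*Remarks.* (1) For Theorem A a shorter argument is enough. Some $s$-circle has length at most $\sqrt{T_k\mathcal E}$ and is thus contractible, which makes $A$ spherical.

(2) If $f=\mathrm{id}$ and all $X_k=0$, the necks shrink to points. Indeed, the energy of a piece of neck is then its symplectic area. By the isoperimetric inequality, this is bounded by a constant times $\int|\partial_s\tilde u_k|^2ds$ over the two boundary circles. The energy therefore decays exponentially away from the ends of the neck, and the diameter is small, as in [MS, §4.7]. This is used only in Section 7.

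### 6.4 Proof of Proposition 4.3

Since $\ell\in\Lambda^+$, it suffices to show that $\ell_A=0$ when $N(A)>0$ and $A\notin S$.

All spheres have $c\ge0$, and $\psi(A)=0$. By Lemma 6.3.1 there is therefore $T_0>0$ such that no pair $(J_\lambda,X_\lambda)$ has a torus of class $A$, bubbled or not, with period at most $T_0$. Take $R$ so large that Lemma 6.2.1 holds for every step, and that $3R$ exceeds the periods of the tori of class $A$ for $\mathbf a$ and $\mathbf a'$.

Form a loop of data from the following four parts.

| Part of the loop | Signed number of marked tori |
|---|---|
| $\mathbf a$, with $T$ increasing from $T_0$ to $3R$ | $\theta(A)\,\eta(\mathbf a)_A$ |
| the paths of §6.2, for $i=1,\dots,m$ | $-\sum_i(\dot v_i/v_i)_A$ |
| $\mathbf a'$, with $T$ decreasing from $3R$ to $T_0$ | $-\theta(A)\,\eta(\mathbf a')_A$ |
| $(J_\lambda,X_\lambda)$ at $T=T_0$, with $\lambda$ from 1 to 0 | $0$ |

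For the first and third rows, note that the translates of a torus $u$ form a circle of length $T/m(u)$, oriented by $\epsilon(u)\partial_su$. As the translate and $t_0$ vary, $u(0,t_0)$ sweeps out the underlying simple torus once. So $u$ contributes $\epsilon(u)\theta(A)/m(u)$. By (R3), these marked tori are regular and there are no bubbled ones.

By Lemma 6.1.1 the four entries sum to zero. Since $(\dot v_i/v_i)_A=\theta(A)(\log v_i)_A$, this says $\theta(A)\ell_A=0$. Hence $\ell_A=0$. ∎

This completes the proofs of Theorem 4.1 and Theorem A.

## 7 An Enriques Surface

### 7.1 The Family

We use Horikawa's model [BHPV, Chapter VIII]. Let $\Pi(x,y)$ be a general polynomial of bidegree $(4,4)$ subject to
$$\Pi(-x,-y)=\Pi(x,y),\qquad\Pi(0,y)=(y^2-1)^2 .$$
Its zero curve in $\mathbb P^1\times\mathbb P^1$ is smooth. This follows from Bertini's theorem away from $(0,\pm1)$, and from the term $xy$ at those two points. The curve also misses the four fixed points of $(x,y)\mapsto(-x,-y)$.

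For small $q\in\mathbb C$, the double cover $w^2=\Pi(x,y)-q$ is thus a K3 surface on which $(x,y,w)\mapsto(-x,-y,-w)$ acts freely. The quotients form a projective family of Enriques surfaces. By Moser's theorem we can write them as $(M,J_q)$, with $J_q$ smooth in $q$ and compatible with a fixed $\omega$. Here $\pi_1(M)=\mathbb Z/2$, and $c_1$ is torsion.

Let $F_q$ be the image of the curve $\{x=0\}$, and let $A$ be its class. We need three facts.

**(E1)** Over $q=0$, the curve upstairs has two components $w=\pm(y^2-1)$. The involution exchanges them and exchanges their two intersection points. So $F_0$ is an irreducible rational curve with one node $p$, and $A$ is spherical. A loop passing once through $p$, from one branch to the other, is noncontractible in $M$.

**(E2)** The total space of the family $F_q$ is smooth. For $q\ne0$ we therefore have $F_q=\mathbb C/(\mathbb Z+\mu\mathbb Z)$, where $\mu=\frac1{2\pi i}\log q+(\text{a holomorphic function})$. The period 1 is the vanishing cycle, which is contractible in $M$. By (E1), the period $\mu$ is noncontractible.

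**(E3)** Upstairs, the normal bundle is trivialized by $\partial_x$, which is anti-invariant. So the normal bundle of $F_q$ has no nonzero holomorphic sections, and $h^0(\mathcal O(F_q))=1$. Since $H^1(\mathcal O)=0$, homologous divisors are linearly equivalent. Thus $F_q$ is the only effective divisor of class $A$.

Choose a small $\rho>0$ such that $A$ is not a sum of two or more classes of spheres, each holomorphic for some $J_q$ with $|q|\le\rho$. This is possible by Gromov compactness, (E3) and the irreducibility of $F_0$. A single such sphere of class $A$ must be the normalization of $F_0$.

Put $q(t)=\rho e^{2\pi it}$. Along this loop $d\mu/dt=1+O(\rho)$, and $\mu$ increases by 1 in total. So there is exactly one $t_*\in S^1$ at which $\operatorname{Re}\mu\in\mathbb Z$.

Consider the $t$-independent pair $(J_{q(t_0)},0)$. By (E3) it has no bubbled tori of class $A$. Its tori of class $A$ are the isomorphisms $\mathbb C/(T\mathbb Z+i\mathbb Z)\to F_{q(t_0)}$ whose $t$-circle is noncontractible.

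An orthogonal basis of the lattice contains a shortest vector, which is $\pm1$. By (E2) that vector must be the $s$-circle. So these tori exist only for $t_0=t_*$ and $T=1/\operatorname{Im}\mu$, and they are
$$s+it\mapsto\pm(s+it)/T+\text{const}. \tag{6}$$

### 7.2 Proof of Theorem B

For small Hamiltonian $X$ there are no noncontractible orbits, so $\tau_F=1$ and $I_F=\exp\eta$. Two elements of $1+\Lambda^+$ that agree modulo $\pm G$ are equal. It therefore suffices to find different values of $\eta_A$. The energy of a torus is at least a fixed positive multiple of its period, so the periods in class $A$ are less than some $T_1$.

*The set $\mathcal U$.* Take a small neighbourhood of $(J_{q(t_0)},0)$, for some $t_0\ne t_*$. By Lemma 6.3.1 and (S2), its pairs have no tori of class $A$. So $\eta_A=0$ on $\mathcal U$.

*The set $\mathcal U'$.* Take a small connected neighbourhood of the pair $J_t=J_{q(t)}$, $X=0$. By Gromov compactness we may assume that $A$ is not a sum of sphere classes for any pair in it. We claim that $\eta(\mathbf a')_A=\pm2$ for regular $\mathbf a'\in\mathcal U'$.

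Let $\Delta_0\subset M$ be a generic closed oriented surface with $A\cdot\Delta_0\ne0$ and $p\notin\Delta_0$. Put $\Delta=\Delta_0\times S^1$. The proof of Lemma 6.1.1 is unchanged if the data depend on the marking $t_0$. Since $c_1$ is torsion, it also permits arbitrary almost complex structures.

For $r\in[-1,0]$, use a path in $\mathcal U'$ from $\mathbf a'$ to $(J_{q(t)},0)$. For $r\in[0,1]$, use
$$X=0,\qquad J_t=J_{(1-r)q(t)+rq(t_0)} .$$
We apply the lemma to the boundary of the rectangle $(r,T)\in[-1,1]\times[T_0,T_1]$, with $T_0$ small. The side $T=T_1$ contributes nothing. The side $r=-1$ contributes $(A\cdot\Delta_0)\,\eta(\mathbf a')_A$, as in §6.4.

*The side $r=1$.* The solutions $(T,u,t_0)$ are given by (6). They form two copies of $F=F_{q(t_*)}$, each mapped diffeomorphically onto $F$ by evaluation at the marked point.

These solutions are regular. Indeed, by (E3) the image of a first-order deformation follows the family $F_q$. So $\mu$ and $i/T$ have the same variation, which forces the variations of $t_0$ and $T$ to vanish. The kernel thus consists of translations, and its dimension 2 equals the index.

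The holomorphic involution of the domain fixing the marked point exchanges the two copies. It preserves the complex orientation of $\det D_u$ and the evaluation map. This side therefore contributes $\pm2\,(A\cdot\Delta_0)$.

*The side $T=T_0$.* Suppose there were marked tori, bubbled or not, with $T_k\to0$ and with parameters converging to $(r,t_0)$. By Lemma 6.3.1 and the choice of $\mathcal U'$, we have $r>0$. By the choice of $\rho$, the limit contains exactly one sphere, the normalization of $F_0$. It occurs at a time $t$ with $(1-r)q(t)+rq(t_0)=0$, so $t\ne t_0$.

The rest of the torus is one neck, and it contains the marked point. By Remark (2) in §6.3, the neck shrinks to a point $p'\in\Delta_0$. Its two ends are attached to points of the normalization lying over $p'$. These points are distinct, since otherwise the $t$-circles would be contractible. Hence $p'$ is the node $p$, contradicting $p\notin\Delta_0$. So this side is empty for small $T_0$.

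Lemma 6.1.1 now gives $\eta(\mathbf a')_A=\pm2$. ∎

## References

- [AK] M. Abouzaid, T. Kragh, *Simple homotopy equivalence of nearby Lagrangians*, Acta Math. 220 (2018); arXiv:1603.05431.
- [BH] D. Burghelea, S. Haller, *Non-contractible periodic trajectories of symplectic vector fields, Floer cohomology and symplectic torsion*, arXiv:math/0104013.
- [BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.
- [FH] A. Floer, H. Hofer, *Coherent orientations for periodic orbit problems in symplectic geometry*, Math. Z. 212 (1993), 13–38.
- [FHS] A. Floer, H. Hofer, D. Salamon, *Transversality in elliptic Morse theory for the symplectic action*, Duke Math. J. 80 (1995).
- [GN] R. Geoghegan, A. Nicas, *Trace and torsion in the theory of flows*, Topology 33 (1994), 683–719.
- [HL] M. Hutchings, Y.-J. Lee, *Circle-valued Morse theory and Reidemeister torsion*, Geom. Topol. 3 (1999), 369–396.
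- [HS] H. Hofer, D. Salamon, *Floer homology and Novikov rings*, in The Floer Memorial Volume, Birkhäuser, 1995.
- [Hu] M. Hutchings, *Reidemeister torsion in generalized Morse theory*, Forum Math. 14 (2002), 209–244.
- [L1] Y.-J. Lee, *Reidemeister torsion in Floer–Novikov theory and counting pseudo-holomorphic tori, I*, arXiv:math/0111313 (numbering of the April 2005 version).
- [L2] Y.-J. Lee, *Reidemeister torsion in Floer–Novikov theory and counting pseudo-holomorphic tori, II*, arXiv:math/0505013.
- [LO] H. V. Lê, K. Ono, *Symplectic fixed points, the Calabi invariant and Novikov homology*, Topology 34 (1995), 155–176.
- [MS] D. McDuff, D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., AMS, 2012.
- [Pa] A. Pajitnov, *Closed orbits of gradient flows and logarithms of non-abelian Witt vectors*, K-Theory 21 (2000).
- [Po] S. Pöder Balkeståhl, *Simple homotopy type of the Hamiltonian Floer complex*, arXiv:2110.10592.
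- [PSS] S. Piunikhin, D. Salamon, M. Schwarz, *Symplectic Floer–Donaldson theory and quantum cohomology*, in Contact and Symplectic Geometry, Cambridge Univ. Press, 1996.
- [Sa] D. Salamon, *Lectures on Floer homology*, in Symplectic Geometry and Topology (Park City, 1997), AMS, 1999.
- [Se] P. Seidel, *Abstract analogues of flux as symplectic invariants*, Mém. Soc. Math. Fr. 137 (2014).
- [Sü] D. Schütz, *One-parameter fixed-point theory and gradient flows of closed 1-forms*, K-Theory 25 (2002), 59–97.
- [Sw] M. Schwarz, *Cohomology operations from $S^1$-cobordisms in Floer homology*, thesis, ETH Zürich, 1995.
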